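# A short proof that rapid decay passes to group extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garncarek proved that a compactly generated group $G$ has property RD if a closed normal subgroup $N$ has RD for the restricted word-length and $G/N$ has RD. We give a half-page proof that uses only the uniqueness of Haar measure and Weil's quotient integral formula. It needs no cross-section, no cocycle and no unimodularity, and it works for all locally compact groups.

## 1. The theorem and earlier work

We follow the conventions of [G1]. Groups are locally compact and Hausdorff, and carry right Haar measures. A *length* on $G$ is a Borel function $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$, $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$. For $f\in C_c(G)$, put $\ell(f)=\sup\{\ell(x):f(x)\neq0\}$, and let $\|f\|_{op}$ be the norm on $L^2(G)$ of the operator
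$$T_fg(z)=\int_G f(y^{-1})\,g(yz)\,dy .$$
Call $P\colon[0,\infty)\to[0,\infty)$ a *decay bound* for $(G,\ell)$ if
$$\|f\|_{op}\le P(R)\,\|f\|_2\qquad\text{whenever } f\in C_c(G)\text{ and }\ell(f)\le R .$$
The group has *property RD with respect to $\ell$* if it has a decay bound of the form $C(1+R)^s$.

In an extension $1\to N\to G\xrightarrow{\pi}Q\to1$, the subgroup $N$ is closed and normal, and $Q=G/N$. We write $\dot x=\pi(x)$.

**Theorem A** (Garncarek [G1, Theorem 4.1]). *Let $1\to N\to G\xrightarrow{\pi}Q\to1$ be an extension of compactly generated groups. Let $\ell$ be the word-length of a relatively compact generating set $S$ of $G$, and let $\ell_Q$ be the word-length of $\pi(S)$. If $N$ has RD with respect to $\ell|_N$ and $Q$ has RD with respect to $\ell_Q$, then $G$ has RD with respect to $\ell$.*

### Earlier work

Jolissaint [J, Proposition 2.1.9] proved this for finitely generated groups under hypotheses that amount to polynomial distortion of $N$. Chatterji, Pittet and Saloff-Coste [CPS] treated direct products and polynomially distorted central extensions of compactly generated groups. More recently, Chatterji and Zarka [CZ] treated subgroups of finitely generated groups that need not be normal but have polynomial growth for the induced length.

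The only proof of the full theorem that I know of is Garncarek's. The later accounts [G2, Theorem 3.2] and [C] refer to it. In the arXiv version of [G1], whose numbering we use, it has three parts.

1. A length-preserving Borel cross-section $Q\to G$ is constructed by revisiting Mackey's argument, which rests on the Federer–Morse selection theorem (Remark 4.2).
2. The group $G$ is shown to be unimodular. This uses the Ji–Schweitzer theorem [JS] that RD implies unimodularity, together with an extension of that theorem to automorphisms (Theorem 3.1, Lemma 3.2, Corollary 3.3).
3. Convolution is written in the resulting coordinates $N\times Q$, twisted by a cocycle and a family of automorphisms, and is then estimated (Lemmas 4.3 and 4.4).

### What is new

The contribution of this note is the proof. It omits parts 1 and 2 entirely, and it replaces the twisted computation in part 3 by associativity:
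$$(xn)(my)=x(nm)y .$$
In other words, if we parametrize two cosets and their product as $xN$, $Ny$ and $xNy$, then multiplication between the cosets is exactly multiplication in $N$.

We estimate one pair of cosets at a time, and the estimate does not depend on the representatives. So $x$ can be any point of its coset where $f\ne0$, and no measurable choice is required. One Haar modulus appears, and it cancels.

The argument gives the following statement, with no assumption of compact generation or countability.

**Theorem B.** *Let $N$ be a closed normal subgroup of a locally compact group $G$, and let $Q=G/N$. Let $\ell$ and $\ell_Q$ be lengths on $G$ and $Q$ with $\ell_Q(\dot x)\le\ell(x)$ for all $x\in G$. If $P_N$ is a decay bound for $(N,\ell|_N)$ and $P_Q$ is a decay bound for $(Q,\ell_Q)$, then*
$$R\longmapsto P_N(2R)\,P_Q(R)$$
*is a decay bound for $(G,\ell)$.*

Theorem A follows at once. Its word-lengths satisfy $\ell_Q(\dot x)\le\ell(x)$, and
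$$C(1+2R)^s\cdot D(1+R)^t\le 2^sCD\,(1+R)^{s+t}.$$

Three ingredients are borrowed. The trilinear form of RD is standard; see [C]. Taking $L^2$-norms along cosets goes back to [J] and is also used in [CPS] and [G1]. Splitting an inequality over a subgroup and its quotient is familiar for Young and Brascamp–Lieb constants; see [CMMP, Proposition 2.2] and [BC].

## 2. Standard facts

**Duality.** For $f,g,h\in C_c(G)$, put
$$\Lambda_G(f,g,h)=\int_G\int_G f(x)\,g(y)\,h(xy)\,dx\,dy .$$
Right invariance gives $T_fg(z)=\int_G f(zy^{-1})g(y)\,dy$, and hence $\Lambda_G(f,g,h)=\int_G (T_fg)\,h$. Moreover, $C_c(G)$ is dense in $L^2(G)$, and $|\Lambda_G(f,g,h)|\le\Lambda_G(|f|,|g|,|h|)$. So $P$ is a decay bound if and only if
$$\Lambda_G(f,g,h)\le P(R)\,\|f\|_2\|g\|_2\|h\|_2 \tag{1}$$
for all nonnegative $f,g,h\in C_c(G)$ with $\ell(f)\le R$.

**Weil's formula** [F, §2.6]. For $F\in C_c(G)$, the integral $\int_N F(nx)\,dn$ depends only on $\dot x$ and defines a function in $C_c(Q)$. With the Haar measure of $G$ suitably normalized,
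$$\int_G F(x)\,dx=\int_Q\int_N F(nx)\,dn\,d\dot x. \tag{2}$$
This holds for every closed normal subgroup of every locally compact group. (It is the usual formula for left Haar measures, applied to the opposite group.) We use this normalization in Theorem B. Any other normalization multiplies the decay bound by a constant.

**Uniqueness of Haar measure** [F, §2.2]. Right Haar measure is unique up to a positive factor. For $x\in G$, the automorphism $n\mapsto xnx^{-1}$ therefore rescales the Haar measure of $N$. Since $xn=(xnx^{-1})x$, there is a number $\delta(x)>0$ such that
$$\int_N F(nx)\,dn=\delta(x)\int_N F(xn)\,dn\qquad\text{for all }F\in C_c(G). \tag{3}$$

## 3. Proof of Theorem B

Let $f,g,h\in C_c(G)$ be nonnegative, with $\ell(f)\le R$. Define $f^\flat\in C_c(Q)$ by
$$f^\flat(\dot x)=\Big(\int_N f(nx)^2\,dn\Big)^{1/2},$$
and define $g^\flat$ and $h^\flat$ in the same way. By (2), these functions have the same $L^2$-norms as $f,g,h$. Also $\ell_Q(f^\flat)\le R$, because $\ell_Q\circ\pi\le\ell$.

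Apply (2) in both variables, that is, to the subgroup $N\times N$ of $G\times G$ with product measures. This gives
$$\Lambda_G(f,g,h)=\int_Q\int_Q I(\dot x,\dot y)\,d\dot x\,d\dot y,
\qquad
I(\dot x,\dot y)=\int_N\int_N f(nx)\,g(my)\,h(nxmy)\,dn\,dm .$$
We claim that for every pair of cosets,
$$I(\dot x,\dot y)\le P_N(2R)\,f^\flat(\dot x)\,g^\flat(\dot y)\,h^\flat(\dot x\dot y). \tag{4}$$

If $f$ vanishes on $Nx$, both sides are zero. Otherwise, since both sides depend only on the cosets, we may assume that $f(x)\ne0$. Define $u,v,w\in C_c(N)$ by
$$u(n)=f(xn),\qquad v(n)=g(ny),\qquad w(n)=h(xny).$$
If $u(n)\ne0$, then $\ell(n)\le\ell(x^{-1})+\ell(xn)\le2R$. Thus $\ell(u)\le 2R$.

By definition, $g^\flat(\dot y)=\|v\|_2$. Applying (3) to $F(z)=f(z)h(zmy)$, to $F(z)=f(z)^2$ and to $F(z)=h(zy)^2$ gives, respectively,
$$I(\dot x,\dot y)=\delta(x)\,\Lambda_N(u,v,w),\qquad
f^\flat(\dot x)=\delta(x)^{1/2}\|u\|_2,\qquad
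h^\flat(\dot x\dot y)=\delta(x)^{1/2}\|w\|_2 .$$
So (4) is inequality (1) for $u,v,w$ on $N$, multiplied by $\delta(x)$. This proves the claim.

Now integrate (4) over $Q\times Q$ and use (1) on $Q$:
$$\Lambda_G(f,g,h)\le P_N(2R)\,\Lambda_Q(f^\flat,g^\flat,h^\flat)\le P_N(2R)\,P_Q(R)\,\|f\|_2\|g\|_2\|h\|_2 .$$
This is (1) for $G$. ∎

## 4. Remarks

These remarks are not needed for the proof.

**Unrelated lengths.** Suppose that $\ell$ and $\ell_Q$ are arbitrary lengths such that $(N,\ell|_N)$ and $(Q,\ell_Q)$ have RD. The length $\ell+\ell_Q\circ\pi$ agrees with $\ell$ on $N$ and is at least $\ell_Q\circ\pi$. By Theorem B, $G$ has RD with respect to it.

**Left Haar measures.** The same proof works if RD is defined using left Haar measures and $f*g(z)=\int f(x)g(x^{-1}z)\,dx$. Criterion (1) is unchanged. One takes
$$f^\flat(\dot x)^2=\int_N f(xn)^2\,dn,\qquad I(\dot x,\dot y)=\int_N\int_N f(xn)\,g(ym)\,h(xnym)\,dn\,dm,$$
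and keeps the same $u,v,w$. Let $\delta'>0$ satisfy $\int_N F(ym)\,dm=\delta'\int_N F(my)\,dm$ for all $F\in C_c(G)$. Then
$$I(\dot x,\dot y)=\delta'\Lambda_N(u,v,w),\quad f^\flat(\dot x)=\|u\|_2,\quad g^\flat(\dot y)=\sqrt{\delta'}\,\|v\|_2,\quad h^\flat(\dot x\dot y)=\sqrt{\delta'}\,\|w\|_2,$$
and (4) follows as before. So neither convention requires the Ji–Schweitzer theorem.
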